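# System-Wide Safety Staffing of Parallel Server Networks with Many Pools

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large a sparse parallel server network can be before square-root staffing of the system as a whole breaks down. The network has $N$ servers in $K$ pools, and service is nonpreemptive. Service times follow a common law with bounded hazard rate and finite moments. We construct a routing policy and bound its mean queue length, without taking limits, by that of one fully pooled $M/G$ queue plus an explicit error. For connected networks with bounded degrees and comparable rates, a safety staffing of $\beta\sqrt N$ then attains the pooled mean queue asymptotically whenever $K\log K=o(\sqrt N)$.

We prove matching lower bounds over all policies. The mean queue of the long chain can be kept at order $\sqrt N$ if and only if $K\log K=O(\sqrt N)$. The threshold is $K\sqrt{\log K}$ for the binary tree, and no tree of bounded degree does better. It is $K$ for expanders, and no network of bounded degree does better. The upper bounds combine a quartic Lyapunov function in a wavelet basis with a pathwise comparison to the pooled queue.

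## 1. Introduction

Parallel server networks model call centers, hospitals and data centers, where each class of jobs can be handled by only some of the server pools. A central finding is that such a network can be staffed as if it were a single queue. A queue with $N$ servers needs a safety staffing of order $\sqrt N$ (Halfin and Whitt 1981). Hmedi, Arapostathis and Pang (2020) showed that one quantity of this order, the system-wide safety staffing (SWSS), decides whether a Markovian tree network can be stabilized at the scale $\sqrt N$. Wallace and Whitt (2005) found by simulation that two skills per agent give nearly the performance of full pooling. This parallels the long chain of Jordan and Graves (1995).

The many-server theory behind these findings keeps the graph fixed (see also Atar 2005, Gurvich and Whitt 2009). Staffing $K$ equal pools separately costs order $\sqrt{KN}$, so for fixed $K$ the system-wide rule saves only a constant factor. Its real advantage lies at large $K$, which the theory does not cover. Existing results on large graphs are of other kinds. Shi, Wei and Zhong (2019) and Varma and Maguluri (2021) treat discrete-time systems in conventional heavy traffic. Tsitsiklis and Xu (2017), Mukherjee, Borst and van Leeuwaarden (2018), and Rutten and Mukherjee (2023) obtain pooling for expanding or quasi-random graphs of growing degree.

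This leads to the following question. How many pools can share one safety staff of order $\sqrt N$, and how does the answer depend on the graph? For networks with bounded degrees and comparable rates we obtain these sharp conditions.

| Design | Mean queue $O(\sqrt N)$ is attainable if and only if | Position among designs |
|---|---|---|
| Long chain | $K\log K=O(\sqrt N)$ | worst connected design |
| Binary tree | $K\sqrt{\log K}=O(\sqrt N)$ | best tree |
| Expander | $K=O(\sqrt N)$ | best design |

Strictly below its threshold, each design is asymptotically as good as the pooled $M/G/N$ queue. The service times need not be exponential, which is the direction left open by Hmedi et al. (2020). We do require one service law for all activities, as Wallace and Whitt do.

The logarithm for the chain has a known source. Kanoria (2025) observed that in dynamic matching on a line, time acts as a second dimension, so that the lower bound of Ajtai, Komlós and Tusnády (1984) applies. Kanoria (2026) gave a matching policy of that order, and Shor (1991) had proved a related online result for bin packing. Bansal and Feldheim (2022) balance balls in bins on a graph by orthogonal drifts along a hierarchy of sets; see also Okechukwu (2026). We borrow the multiscale test functions of Ajtai et al. and the idea of orthogonal drifts.

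Those models have no service phase. A queueing network also needs control of idleness, and of completion rates that depend on the ages of all jobs in service. We handle idleness by an energy inequality (Theorem 5) for a renewal equation of the type introduced by Reed (2009). We handle the completion rates by buffering their fluctuations scale by scale. As in the shadow routing of Stolyar and Tezcan (2010), the policy acts on an auxiliary process.

*Organization of the paper.* Section 2 describes the model and states the results. Section 3 computes an index that measures how well a graph can be balanced. Section 4 compares the network with the pooled queue. Section 5 proves the lower bounds, and Section 6 constructs the policy and completes the proofs.

### 1.1. Notation

Positive constants $c,C,C_1,\dots$ depend only on the service law and on the parameters $d$ and $A$ introduced below. The values of $c$ and $C$ may change between lines. We write $a\asymp b$ if $ca\le b\le Ca$. The Euclidean norm is $\|\cdot\|$, and $\|\cdot\|_p$ is the $L^p$ norm of a random variable. For a function $g$ on the nodes of a graph $\mathcal H$, let $\mathrm{TV}_{\mathcal H}(g)=\sum|g_v-g_{v'}|$, summed over the edges. For a nonnegative process $Z$, let
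$$\overline Z=\limsup_{T\to\infty}\frac1T\,\mathbb E\int_0^TZ(t)\,dt .$$

## 2. Model Description and Summary of the Results

There are finitely many classes $i$ and $K\ge2$ pools $j$. We write $i\sim j$, and call $(i,j)$ an activity, if pool $j$ can serve class $i$. The activities are the edges of a bipartite graph $\mathcal G$. The classes arrive in independent Poisson streams of rates $\lambda_i$, and pool $j$ has $N_j$ servers. Put
$$\Lambda=\sum_i\lambda_i,\qquad N=\sum_jN_j,\qquad m=N/K,\qquad B=N-\Lambda,\qquad \rho=\Lambda/N .$$
We assume $1/2\le\rho<1$. Jobs do not abandon, and the system starts empty.

**Assumption 1.** Service times are i.i.d. with a law $F$ of mean one. All moments of $F$ are finite, and $F$ has a hazard rate $\nu$ bounded by a constant $H$.

This covers phase-type and lognormal laws. With a common law, all the gains of Hmedi et al. (2020) equal one, and their SWSS is $B$ in the diffusion scale.

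A *policy* is any nonpreemptive rule for starting services that uses only the past and independent randomization. It may hold jobs in class queues and may leave servers idle. Let $Q(t)$ be the number of waiting jobs and $I(t)$ the number of idle servers. Let $Q^*$ be the infimum of $\overline Q$ over all policies.

The $n$th service to start begins at time $\tau_n$ and lasts $S_n$. We use two consequences of this convention.

- The time $\tau_n$ and the server used are functions of the arrivals, the randomization and $S_1,\dots,S_{n-1}$.
- Even given the whole arrival process, a service of age $a$ ends at rate $\nu(a)$.

Let $q(N')$ be the stationary mean queue length of the first-come-first-served (FCFS) $M/G/N'$ queue with arrival rate $\Lambda$. Weber (1980) proved that $q$ is nonincreasing and convex. Li and Goldberg (2017, Theorems 1 and 2) give
$$q(N')\le CN'/(N'-\Lambda),\qquad N'>\Lambda. \tag{1}$$
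If $\Pi$ is Poisson with mean $\Lambda$, then
$$\mathbb E(\Pi-N)^+\le q(N)\le Q^*. \tag{2}$$
The first inequality is the usual comparison with the infinite-server queue. For the second, note that $\tau_n$ is at least the $n$th arrival time. It is also at least the $(n-N)$th smallest of the times $\tau_{n'}+S_{n'}$, $n'<n$. The pooled queue starts at the larger of these two times, so by induction it starts every service no later than the network does.

### 2.1. The Size Parameter

**Definition 1.** An *allocation* is an array $x_{ij}\ge0$ on the activities with $\sum_jx_{ij}=\lambda_i$ and $\sum_ix_{ij}=\rho N_j$. Let $\delta$ be the largest number such that, for some allocation, the activities with $x_{ij}\ge\delta$ connect all pools. The *size* of the network is $\kappa=\Lambda/\delta$.

For a tree, $\delta>0$ follows from the complete resource pooling condition. Since $\delta\le\rho N_j$ for every $j$, we have $\kappa\ge K$.

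**Definition 2.** A network is *$d$-balanced* if $\mathcal G$ is connected with degrees at most $d$, and there are numbers $x^0_{ij}\in[m/d,dm]$ on the activities with $N_j=\sum_ix^0_{ij}$ and $\lambda_i=\rho\sum_jx^0_{ij}$. Its *pool graph* $\mathcal H$ joins two pools if they share a class. A $d$-balanced network is called

- a *chain* if $\mathcal G$ is a path or a cycle;
- a *binary tree* if $\mathcal G$ is a tree and $\mathcal H$ is a complete binary tree;
- an *expander* if every set of $s\le K/2$ pools has at least $s/d$ boundary edges in $\mathcal H$.

A $d$-balanced network has $\kappa\le dK$ and $\delta\ge m/(2d)$. The long chain, with $m$ servers per pool and class $i$ served by pools $i$ and $i+1$ modulo $K$, is $2$-balanced.

### 2.2. Summary of the Results

The first theorem puts no restriction on degrees or on relative pool sizes.

**Theorem 1.** *There is a constant $C_0$, depending only on $F$, with the following property. Every network with $\delta\ge8$ has a policy such that, for all integers $k$ with $C_0\le k<B$,*
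$$\overline Q\le\Big(1+\frac{C_0}k\Big)q(N-k)+\frac{C_0}{k}\Big(\kappa^2\log^2\kappa+\frac{\kappa^4}N\Big). \tag{3}$$
*In particular, if $B/\sqrt N\to\beta\in(0,\infty)$ and $\kappa\log\kappa=o(\sqrt N)$, then*
$$0\le\overline Q-q(N)=O(\kappa\log\kappa+N^{1/4})\qquad\text{and}\qquad \overline Q/q(N)\to1 .$$

For the next results put $L=\log(2+\min\{K,m\})$.

**Theorem 2.** *In every $d$-balanced network, $B+Q^*\ge c(\sqrt N+K)$. If $\mathcal G$ is a tree, then $B+Q^*\ge cK\sqrt L$. If the network is a chain, then $B+Q^*\ge cKL$.*

**Theorem 3.** *Consider a sequence of $d$-balanced chains, binary trees or expanders with $N\to\infty$ and $B/\sqrt N\to\beta\in(0,\infty)$. Put $\ell=\log K$, $\sqrt{\log K}$ or $1$, respectively.*

(a) *$Q^*=O(\sqrt N)$ if and only if $K\ell=O(\sqrt N)$.*

(b) *If $K\ell=o(\sqrt N)$, then $Q^*/q(N)\to1$.*

We also obtain the rule that replaces square-root staffing beyond the threshold. Under a stable policy the mean number of idle servers is $B$. Thus $B+Q^*$ counts idle servers and waiting jobs together.

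**Corollary 1.** *Fix the graph and the numbers $x^0_{ij}$ of a $d$-balanced network, and let $\rho$ range over $[1/2,1)$. Then $\inf_\rho(B+Q^*)\le C(\sqrt N+KL)$. For a chain, and for all $K$ and $N$,*
$$\inf_\rho\,(B+Q^*)\asymp\sqrt N+K\log\big(2+\min\{K,N/K\}\big).$$

## 3. Computing the Balancing Index

Divide the pools into groups of servers, called *cells*, numbered $p=0,\dots,M-1$. Cell $p$ has $N_p$ servers. Put $w_p=N_p/N$ and $\sigma^2=N/M$.

If each class is split at random among the cells of its compatible pools, we obtain a vector $r$ of cell arrival rates. Let $\mathscr R$ be the set of such vectors with $r_p\le2\Lambda w_p$ for all $p$. It is a polytope containing $\Lambda w$. Define
$$\mathscr D(g)=\max_{r\in\mathscr R}\langle\Lambda w-r,g\rangle,\qquad g\in\mathbb R^M .$$

**Definition 3.** A *scheme* of index $\eta\ge1$ and constant $A$ consists of a division into cells with $\sigma^2/A\le N_p\le A\sigma^2$, and an orthonormal basis $\{\psi_\alpha\}$ of the vectors with zero sum. The basis is arranged in levels $l$ with $1\le2^l\le2M$, and level $l$ has at most $AM2^{-l}$ vectors. For every $g$ and $l$ we require
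$$\Big(\sum_\alpha|\langle g,\psi_\alpha\rangle|^{2/3}\Big)^{3/2}\le A\eta\sqrt M\,\sigma^{-2}\mathscr D(g), \tag{4}$$
$$\sum_{\alpha\text{ in level }l}|\langle g,\psi_\alpha\rangle|\le A\,2^{l/2}\sigma^{-2}\mathscr D(g). \tag{5}$$

For a dyadic interval $D$ of integers, let $\chi_D$ equal $1$ on its first half, $-1$ on its second half, and $0$ elsewhere. The tent $\hat\chi_D(p)=\sum_{p'<p}\chi_D(p')$ is supported in $D$. It is affine on each half of $D$ and takes values in $[0,|D|/2]$.

**Theorem 4.** *Every network with $\delta\ge8$ has a scheme with $M\le4\kappa$, index $\eta=\log_2M$, and an absolute constant $A$.*

*Proof.* **Step 1: arranging the cells in a line.** Let $M=2^h$ be the least power of two that is at least $2\kappa$. Then $MN_j/N\ge2$ for all $j$, and $\sigma^2\ge2$. Round the numbers $MN_j/N$ up or down to integers $M_j$ with sum $M$. Split pool $j$ as evenly as possible into $M_j$ cells. Then $\sigma^2/3\le N_p\le3\sigma^2$, and hence $\Lambda w_p\ge\delta/12$.

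Take an allocation attaining $\delta$, and a tree of activities with $x_{ij}\ge\delta$ that contains all pools. Number the cells pool by pool in depth-first order. The tree paths between the pools of consecutive cells use each activity at most twice in total.

Given $g$, move a rate $\delta/24$ between each pair of consecutive cells, toward the one with smaller $g$. This is done by alternately decreasing and increasing $x_{ij}$ along the path, which preserves the class totals. No activity rate and no cell rate changes by more than $\delta/12$, so the resulting vector lies in $\mathscr R$. Since $\delta\ge\sigma^2$, we get
$$\mathscr D(g)\ge\frac{\sigma^2}{24}\,\mathrm{TV}(g),\qquad \mathrm{TV}(g):=\sum_{p=0}^{M-2}|g_{p+1}-g_p| . \tag{6}$$

**Step 2: the basis.** We use the discrete piecewise linear wavelets of Alpert (1993). For a dyadic interval $D$ with $|D|=2^l\ge4$, consider the vectors that are supported in $D$, affine on each half of $D$, and orthogonal to all affine functions on $D$. They form a plane $W_D$. Put an orthonormal basis of $W_D$ in level $l$, and add the normalized centered linear vector $\psi_0$ to level $h$. These $M-1$ vectors are orthonormal and have zero sum.

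A unit vector $\psi\in W_D$ satisfies $\max|\psi|\le C|D|^{-1/2}$. Also, $|\langle g,\psi\rangle|$ is at most $\sqrt{|D|}$ times the variation of $g$ on $D$, and $|\langle g,\psi_0\rangle|\le\sqrt M\,\mathrm{TV}(g)$. Together with (6), this proves (5).

**Step 3: inequality (4).** Let $f_p=g_{p+1}-g_p$ for $p\le M-2$, and $f_{M-1}=0$. Expand $f=\bar f+\sum_Da_D\chi_D$. Then
$$g_p=g_0+p\bar f+\sum_Da_D\hat\chi_D(p).$$
A unit vector $\psi\in W_D$ is orthogonal to the affine part, and to $\hat\chi_{D'}$ unless $D'\subseteq D$. Therefore
$$|\langle g,\psi\rangle|^{2/3}\le C|D|^{-1/3}\sum_{D'\subseteq D}|a_{D'}|^{2/3}|D'|^{4/3}.$$
Summing the geometric series over $D\supseteq D'$ gives
$$\sum_{\alpha\ne0}|\langle g,\psi_\alpha\rangle|^{2/3}\le C\sum_D|D|\,|a_D|^{2/3}=C\sum_p\sum_{D\ni p}|a_D|^{2/3}\le Ch^{2/3}\sum_p\mathsf S(p)^{2/3}.$$
Here $\mathsf S(p)^2=\sum_{D\ni p}a_D^2$, and the last step is Hölder's inequality over the $h$ intervals containing $p$.

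Under the uniform law on $p$, the function $\mathsf S$ is at most the square function of the dyadic martingale of $f$. Burkholder's (1973) weak-type inequality states that this square function exceeds $t$ with probability at most $3\,\mathbb E|f|/t$. Here $\mathbb E|f|=\mathrm{TV}(g)/M$. Integrating the tail gives
$$\sum_p\mathsf S(p)^{2/3}\le CM^{1/3}\mathrm{TV}(g)^{2/3}.$$
With the bound for $\psi_0$ and (6), this proves (4). ∎

### 3.1. Two Examples

In a $d$-balanced network we may take the pools as cells, so that $M=K$. Along each edge of $\mathcal H$, move a rate $m/(2d^3)$ of a shared class toward the pool with smaller $g$. A pool has at most $d^2$ neighbors, so the resulting vector lies in $\mathscr R$. Hence
$$\mathscr D(g)\ge c\,\sigma^2\,\mathrm{TV}_{\mathcal H}(g). \tag{7}$$

**Example 1 (a binary tree has index $\sqrt{\log_2K}$).** Let $T_v$ be the subtree rooted at an internal pool $v$. Consider the zero-sum vectors supported in $T_v$ that are constant on each of the two child subtrees. They form a plane. Take an orthonormal basis of it, with level $\log_2(|T_v|+1)$.

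Let $\omega_v$ be the larger of the two distances from $g_v$ to the average of $g$ over a child subtree. Each basis vector of the plane satisfies $|\langle g,\psi\rangle|\le\sqrt{|T_v|}\,\omega_v$. Moreover,
$$\omega_v\le3\sum_{v'\in T_v\setminus\{v\}}|g_{v'}-g_{\mathrm{parent}(v')}|\,\frac{|T_{v'}|}{|T_v|}.$$
Subtree sizes at least double at each step toward the root, so $\sum_v\omega_v\le C\,\mathrm{TV}_{\mathcal H}(g)$. With (7) this gives (5). Hölder's inequality and the bound $\sum_v|T_v|\le CK\log K$ give (4).

**Example 2 (an expander has index $1$).** If $a$ is a median of $g$, the coarea formula gives $\sum_p|g_p-a|\le d\,\mathrm{TV}_{\mathcal H}(g)$. Halve the set of pools recursively, as evenly as possible. For each set $D$ that is split, take a zero-sum unit vector $\psi_D$ that is supported in $D$ and constant on its two parts. Give it level $\lfloor\log_2|D|\rfloor$.

Then $\max|\psi_D|\le C|D|^{-1/2}$, and each pool lies in at most two sets of each level. The sum in (5) is therefore at most $C2^{-l/2}\mathrm{TV}_{\mathcal H}(g)$. This proves (5). Summing over $l$ and applying Hölder's inequality proves (4).

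## 4. Relating the Network to the Pooled Queue

In this section every arrival is sent at once to a cell, and each cell works as an FCFS queue. Let $A_p$ count the arrivals to cell $p$, and let $Q_p$ and $I_p$ be its queue length and idleness. Then $Q_pI_p=0$. Let $p_n$ be the cell of the $n$th service.

Let $u$ be the renewal density of $F$. Put $U(r)=1+\int_0^ru$ for $r\ge0$, and $U(r)=0$ for $r<0$. The value $u(t)$ is the mean of $\nu$ at the age, at time $t$, of a renewal process. Under Assumption 1, the law of this age converges in total variation faster than any power of $t$ (Thorisson 2000, Chapter 10). Hence
$$0\le u\le H,\qquad |u(t)-1|\le C(1+t)^{-2}. \tag{8}$$

Define the operators $\mathsf Fy(t)=\int_0^ty(t-s)F(ds)$ and $\mathsf U=(1-\mathsf F)^{-1}$, so that $\mathsf Uy=y+u*y$. Also define
$$\gamma(r,S)=\big(U(r-S)-U(r)+1\big)\mathbf 1_{\{r\ge0\}},\qquad Y_p(t)=A_p(t)-\sum_{n:\,p_n=p}\gamma(t-\tau_n,S_n).$$
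For $S\sim F$, the renewal equation gives $\mathbb E\gamma(r,S)=0$. By (8), the total variation of $\gamma(\cdot,S)$ is at most $C(1+S)$. The process $Y_p$ is observable, since its value at time $t$ involves $S_n$ only if that service has ended.

**Lemma 1.** *$Q_p=Y_p-\mathsf U(N_p-I_p)$.*

*Proof.* The number of services started in cell $p$ is $A_p-Q_p$. Subtracting the completions gives
$$N_p-I_p=(1-\mathsf F)(A_p-Q_p)-\sum_{n:\,p_n=p}\big(\mathbf 1_{\{\tau_n+S_n\le\,\cdot\,\}}-F(\cdot-\tau_n)\big).$$
Now apply $\mathsf U$, which maps the $n$th summand to $\gamma(\cdot-\tau_n,S_n)$. ∎

Let $Y=\sum_pY_p$, and define the *imbalance* by $e_p=Y_p-w_pY$. It has zero sum. The next theorem shows that the imbalance alone controls the loss relative to full pooling.

**Theorem 5.** *There is a constant $C_1$, depending only on $F$, such that for every routing policy and every integer $k$ with $C_1\le k<B$,*
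$$\overline Q\le\Big(1+\frac{C_1}k\Big)q(N-k)+\frac1k\,\overline{\sum\nolimits_pe_p^2/w_p}\,.$$

*Proof.* Run a pooled FCFS queue with $N-k$ servers on the same arrivals and the same sequence $(S_n)$. Mark its quantities with primes. Lemma 1 also applies to this queue. With $e_\circ=Y-Y'$ and $\iota_p=I_p-w_p(I'+k)$, we obtain
$$Q_p-w_pQ'=e_p+w_pe_\circ+\mathsf U\iota_p. \tag{9}$$

The operator $\mathsf F$ is a contraction of $L^2[0,T]$. For $y=\mathsf U\iota$ we have $\iota=y-\mathsf Fy$, and therefore
$$\int_0^T\iota\,\mathsf U\iota=\frac12\int_0^T\big(\iota^2+y^2-(\mathsf Fy)^2\big)\ge\frac12\int_0^T\iota^2 . \tag{10}$$
Since $Q_pI_p=Q'I'=0$, we also have $(Q_p-w_pQ')(I_p-w_pI')\le0$.

Multiply (9) by $\iota_p/w_p$, sum over $p$, and integrate. The left side is at most $-k\int_0^T(Q-Q')$. By (10) and completing the square, the right side is at least $-\frac12\int_0^T\sum_p(e_p+w_pe_\circ)^2/w_p$. As $\sum_pe_p=0$, on every sample path
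$$k\int_0^T(Q-Q')\,dt\le\frac12\int_0^T\Big(\sum_p\frac{e_p^2}{w_p}+e_\circ^2\Big)dt. \tag{11}$$

It remains to bound
$$e_\circ(t)=\sum_n\big(\gamma(t-\tau_n',S_n)-\gamma(t-\tau_n,S_n)\big).$$
The summands are martingale differences in $n$, so they are orthogonal. A function $\phi$ of total variation $V$ satisfies $\int(\phi(t+s)-\phi(t))^2dt\le V^2|s|$. Moreover, $S_n$ is independent of $(\tau_n,\tau_n')$. Therefore
$$\mathbb E\int_0^Te_\circ^2\,dt\le C\,\mathbb E\sum_n|\tau_n\wedge T-\tau_n'\wedge T|=C\,\mathbb E\int_0^T|Q-Q'|\,dt .$$
The equality holds because both sequences of start times are nondecreasing and the two systems have the same arrivals.

Substitute this bound in (11), and use $|Q-Q'|\le Q+Q'$. For $k$ large enough, the term in $Q$ can be absorbed on the left. Dividing by $T$ and letting $T\to\infty$ completes the proof. ∎

## 5. Lower Bounds

Fix a $d$-balanced network and any policy with $\overline Q<\infty$. The graph $\mathcal G$ has $n_0\asymp K$ nodes. Put
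$$\Phi=\liminf_{T\to\infty}\frac1T\,\mathbb E\int_0^T(Q+I)\,dt .$$

**Lemma 2.** *$cK\le\Phi\le B+\overline Q$.*

*Proof.* For $a<T$, the expected busy time in $[0,T]$ is at least
$$\big(\Lambda(T-a)-\mathbb EQ(T-a)\big)\,\mathbb E(S\wedge a).$$
Since $\overline Q<\infty$, we have $\mathbb EQ(T-a)=o(T)$ along some sequence $T\to\infty$. Letting $a\to\infty$ afterward gives the upper bound.

For the lower bound, fix a class $i$ and a time window of length $1/m$. With probability at least $c$, a class-$i$ job arrives in the middle third and no service ends in any pool $j\sim i$ during the window. On this event there are two cases.

- A compatible server is idle at the end of the first third. Then it was idle throughout that third.
- No compatible server is idle at that time. Then the job waits throughout the last third.

Hence the number of class-$i$ jobs waiting, plus the number of idle compatible servers, has time-average mean at least $c$. Sum over the at least $K/d$ classes, noting that each pool is counted at most $d$ times. ∎

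To improve this bound we use test functions. Let $\Delta\le1$, and let $A_i$ count the class-$i$ arrivals. A *test function* is a family $f_v(t)$, indexed by the nodes $v$ of $\mathcal G$ and by $t\in[0,\Delta]$. It is determined by the arrivals in $[0,\Delta]$, is $1$-Lipschitz in $t$, and vanishes at $t=0$ and $t=\Delta$. Put
$$G(f)=\mathbb E\sum_i\int_0^\Delta f_i\,(dA_i-\lambda_i\,dt),\qquad V(f)=\mathbb E\int_0^\Delta\mathrm{TV}_{\mathcal G}(f(t))\,dt .$$

**Lemma 3.** *Every test function satisfies $G(f)-C_2\,mV(f)\le C\Delta(\Phi+N\Delta^2)$.*

*Proof.* Apply $f$ on the window $[t_0,t_0+\Delta]$, using the arrivals in that window. Put $\hat f=f-\mathbb Ef$. It is $2$-Lipschitz in time and bounded by $\Delta$.

Let $Q_i$ be the queue length of class $i$, and $I_j$ the idleness of pool $j$. Let $R_{ij}$ count the starts on activity $(i,j)$, and $P_j$ the completions in pool $j$. Then $dQ_i=dA_i-\sum_jdR_{ij}$ and $dI_j=dP_j-\sum_idR_{ij}$. Integration by parts over the window gives
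$$\sum_i\int\hat f_i\,dA_i=\sum_j\int\hat f_j\,dP_j+\sum_{i\sim j}\int(\hat f_i-\hat f_j)\,dR_{ij}-\int\Big(\sum_iQ_i\,\partial_t\hat f_i-\sum_jI_j\,\partial_t\hat f_j\Big)dt .$$
The left side has mean $G(f)$. We bound the three terms on the right.

For the first term, completions of services started by time $t_0$ are independent of $\hat f$, and so contribute zero in mean. The number of newer services in progress is at most $I(t_0)$ plus the number of those old completions. The expected number of new completions is therefore at most $H\Delta(\mathbb EI(t_0)+HN\Delta)$. The first term thus has mean at most $C\Delta^2(\mathbb EI(t_0)+N\Delta)$.

For the second term, use $dR_{ij}\le dP_j-dI_j$. Given the arrivals, $P_j$ has intensity at most $HN_j\le Cm$. Integrating by parts against $dI_j$, we find that this term has mean at most $CmV(f)+C\,\mathbb E\int I\,dt$.

The third term is at most $2\int(Q+I)\,dt$. Now average over $t_0\in[0,T]$ and take the lower limit as $T\to\infty$. ∎

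**Lemma 4.** *Let $s\ge1$ be an integer. A tree with degrees at most $d$ and at least $s$ nodes can be cut into subtrees that each have between $s$ and $ds$ nodes.*

*Proof.* Delete edges as long as both resulting pieces keep at least $s$ nodes. In a final piece, orient each edge away from a side with fewer than $s$ nodes. At a sink, every branch has fewer than $s$ nodes. So the piece has at most $1+d(s-1)$ nodes. ∎

**Lemma 5.** *Let $h=\lfloor\frac18\log_2\min\{K,m\}\rfloor$. Put $\Theta=h$ if $\mathcal G$ is a tree, or $\Theta=\sqrt h$ if the network is a chain. If $h$ exceeds a constant $h_0$, there are $\Delta\le m^{-1/2}$ and a test function with*
$$G(f)-C_2\,mV(f)\ge c\,\Delta K\,h^{3/2}/\Theta .$$

*Proof.* **Step 1: spatial profiles.** For each level $l=h+1,\dots,2h$ we choose disjoint blocks $D$ of nodes, with $2^l\le|D|\le d2^l$. The blocks of each level cover at least half of the nodes, and they refine the blocks of the next higher level. Each block carries a profile $0\le\phi_D\le1$ supported in $D$. We require three properties.

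1. The sum of $\phi_D(i)^2$ over the classes $i\in D$ is at least $c2^l$.
2. If $D\subset D'$ have levels $l<l'$, then $\phi_{D'}$ oscillates by at most $2^{l-l'+1}$ on $D$.
3. If all $|s_D|\le1$, then $\mathrm{TV}_{\mathcal G}\big(\sum_l2^l\sum_{D\text{ in level }l}s_D\phi_D\big)\le CK\Theta$.

For a tree, apply Lemma 4 repeatedly from the top level down, and take $\phi_D=\mathbf 1_D$. A connected block contains at least $|D|/(d+1)$ classes, which gives property 1. Property 2 is immediate. Level $l$ cuts at most $n_0/2^l$ edges, which gives property 3.

For a chain, number the nodes consecutively. Take the dyadic intervals among the first $4^h\lfloor n_0/4^h\rfloor$ nodes, with $\phi_D=2\hat\chi_D/|D|$. Properties 1 and 2 are immediate. The increments of $2^l\phi_D$ equal $2\chi_D$, and these functions are orthogonal. Property 3 then follows from the Cauchy–Schwarz inequality.

**Step 2: boxes.** Let $\varepsilon\in(0,1)$ and $\varepsilon_1\in(0,1/8)$ be constants, chosen below. Put
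$$\theta=\frac{\varepsilon^2h^2}{\Theta^2m},\qquad\Delta=4^h\theta\le m^{-1/2},\qquad a=\frac{\varepsilon_1}{\sqrt h}.$$
A box of level $l$ is a product $D\times\mathsf T$. Here $D$ is a block of level $l$, and $\mathsf T$ is a dyadic subinterval of $[0,\Delta]$ of length $2^l\theta$. The area of the box is $|D||\mathsf T|$. Let $\omega_{\mathsf T}(t)$ be the distance from $t$ to the complement of $\mathsf T$, and put
$$Z_{D,\mathsf T}=\sum_i\phi_D(i)\int\omega_{\mathsf T}\,(dA_i-\lambda_i\,dt).$$
By property 1, the standard deviation $s$ of this variable satisfies $s\asymp\sqrt{m\theta}\,|D||\mathsf T|$. Its fourth moment is at most $3s^4+s^2|\mathsf T|^2$. Also, $s^2/|\mathsf T|^2\ge c\varepsilon^24^h\ge1$ once $h\ge h_0(\varepsilon)$. Hölder's inequality then gives $\mathbb E|Z_{D,\mathsf T}|\ge s/2$.

**Step 3: the test function.** We build $f$ from the top level down, following Ajtai et al. (1984). Let $f^{>l}$ be the sum of the terms chosen at levels above $l$. Call a box of level $l$ *active* if $|\partial_tf^{>l}|\le1/2$ almost everywhere on it. For each active box, add the term
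$$a\,\mathrm{sgn}(Z_{D,\mathsf T})\,\phi_D(v)\,\omega_{\mathsf T}(t).$$
Considering the last term added at each point shows that $|\partial_tf|\le1/2+a\le1$. Hence $f$ is a test function.

On a box of level $l$, the function $\partial_tf^{>l}$ is constant in time. By property 2 it oscillates by at most $2a\le1/4$ in space. So $|\partial_tf^{>l}|\ge1/4$ throughout an inactive box.

For each node, $\partial_tf^{>l}$ is a Haar series in time with at most $h$ levels and coefficients at most $a$. Its squared integral is therefore at most $a^2h\Delta$. It follows that the inactive boxes of level $l$ have total area at most $16\varepsilon_1^2n_0\Delta$, surely. By the Cauchy–Schwarz inequality, at each level
$$\mathbb E\sum_{\text{active}}|Z_{D,\mathsf T}|\ge\sum_{\text{all}}\frac s2-\Big(\sum_{\text{all}}\frac{s^2}{|D||\mathsf T|}\Big)^{1/2}\big(16\varepsilon_1^2n_0\Delta\big)^{1/2}\ge(c-C\varepsilon_1)\sqrt{m\theta}\,n_0\Delta .$$
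Fix $\varepsilon_1$ so small that $C\varepsilon_1\le c/2$. Summing over the $h$ levels gives $G(f)\ge c\,a\varepsilon h^2K\Delta/\Theta$.

Since $\omega_{\mathsf T}\le2^l\theta$, property 3 gives
$$mV(f)\le Cm\,a\theta K\Theta\Delta=C\,a\varepsilon^2h^2K\Delta/\Theta .$$
The constants in these two bounds do not depend on $\varepsilon$. Choosing $\varepsilon$ small completes the proof. ∎

*Proof of Theorem 2.* By (2), $B+Q^*\ge\mathbb E(\Pi-\Lambda)^+\ge c\sqrt N$. Lemma 2 gives $B+Q^*\ge cK$. This settles all the claims when $h\le h_0$, since $L$ is then bounded.

For $h>h_0$ we have $N\Delta^2\le K$, so Lemmas 3 and 5 give $\Phi+K\ge cKh^{3/2}/\Theta$. Combine this with both bounds of Lemma 2, and note that $h\asymp L$. ∎

## 6. Stabilization

### 6.1. The Routing Policy

Fix a scheme of index $\eta$. Put $\tilde\psi_\alpha(p)=\psi_\alpha(p)-\langle w,\psi_\alpha\rangle$, so that
$$e_\alpha:=\langle e,\psi_\alpha\rangle=\sum_p\tilde\psi_\alpha(p)Y_p .$$
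We have
$$\sum_pN_p\tilde\psi_\alpha(p)^2\le A\sigma^2,\qquad\sum_\alpha\tilde\psi_\alpha(p)^2\le2 . \tag{12}$$
The first bound holds because centering reduces the weighted sum of squares. The second holds because $\tilde\psi_\alpha(p)=\langle\mathbf 1_p-w,\psi_\alpha\rangle$.

For $r\ge0$ write
$$\gamma(r,S)=\Big(\mathbf 1_{\{S\le r\}}-\int_0^{r\wedge S}\nu\Big)+\int_0^rb(r',S)\,dr',$$
where
$$b(r,S)=\nu(r)\mathbf 1_{\{r<S\}}+u(r-S)\mathbf 1_{\{r\ge S\}}-u(r).$$
Let $\tilde P_p$ be the compensated completion process of cell $p$. Then
$$de_\alpha=\sum_p\tilde\psi_\alpha(p)(dA_p-d\tilde P_p)-b_\alpha\,dt,\qquad b_\alpha(t)=\sum_{n:\,\tau_n\le t}\tilde\psi_\alpha(p_n)\,b(t-\tau_n,S_n).$$

The drift $b_\alpha$ can exceed what routing is able to offset, so we pass it through a buffer. For $\alpha$ in level $l$, put
$$\mu_\alpha=c_1\sigma^2\,2^{-l/2}(2^l/M)^{1/8}.$$
By (5), we can fix $c_1$ so that
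$$\sum_\alpha\mu_\alpha|\langle g,\psi_\alpha\rangle|\le\tfrac12\mathscr D(g)\qquad\text{for all }g. \tag{13}$$
Let $\xi_\alpha$ be the unique absolutely continuous solution of
$$\dot\xi_\alpha=b_\alpha-v_\alpha,\qquad\xi_\alpha(0)=0,$$
where $|v_\alpha|\le\mu_\alpha$, and $v_\alpha=\mu_\alpha\,\mathrm{sgn}\,\xi_\alpha$ whenever $\xi_\alpha\ne0$.

**Definition 4 (the policy).** Put $z_\alpha=e_\alpha+\xi_\alpha$ and $g=\sum_\alpha z_\alpha^3\psi_\alpha$. At time $t$, split the arrivals at random according to a vector $r\in\mathscr R$ that minimizes $\langle r,g(t-)\rangle$, chosen by a fixed measurable rule. Each cell serves its jobs in FCFS order.

For exponential service $b=0$, and the buffers are not needed.

**Lemma 6.** *For all $\alpha$ and $t$, $\ \mathbb E\xi_\alpha(t)^2\le C\sigma^6/\mu_\alpha^4$.*

*Proof.* Let $\phi(\tau,S)$ be bounded, vanish for large $\tau$, and satisfy $\mathbb E\phi(\tau,S)=0$ for each $\tau$. We first show that
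$$\Big\|\sum_n\tilde\psi_\alpha(p_n)\phi(\tau_n,S_n)\Big\|_6^2\le C\sigma^2\sum_{k\ge0}\ \sup_{\tau\in[k,k+1)}\|\phi(\tau,S)\|_6^2 . \tag{14}$$
The summands are martingale differences in $n$. By Burkholder's inequality, the left side is at most $C$ times the $L^3$ norm of the sum of their squares.

Index these squares by the server, the interval $[k,k+1)$ containing the start time, and the rank $i$ of the start among those of that server in that interval. A start of rank $i$ occurs with probability at most $F(1)^{i-1}$, and $F(1)<1$. Its service time is independent of its start time. Minkowski's inequality and (12) now give (14).

The renewal equation gives $\mathbb Eb(r,S)=0$. Treating the cases $S\le r/2$ and $S>r/2$ separately, and using (8), gives $\|b(r,S)\|_6\le C(1+r)^{-2}$. Hence (14) yields $\|b_\alpha(t)\|_6\le C\sigma$.

Next take $\phi(\tau,S)=\int_{s\vee\tau}^tb(t'-\tau,S)\,dt'$ for $\tau\le t$, and $\phi=0$ otherwise. Its $L^6$ norm is at most $C/(1+(s-\tau)^+)$. Combining the two applications of (14), we obtain
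$$\Big\|\int_s^tb_\alpha\Big\|_6\le C\sigma\min\{t-s,\sqrt{t-s}\}.$$
For $k\in\mathbb Z$, let $W_k$ be the supremum of $|\int_s^tb_\alpha|$ over $s\in[(t-2^k)^+,t]$. The pointwise bound on $b_\alpha$ and Kolmogorov's chaining inequality give $\|W_k\|_6\le C\sigma\min\{2^k,2^{k/2}\}$.

Considering the last zero of $\xi_\alpha$ before time $t$ shows that
$$|\xi_\alpha(t)|\le\sup_k\big(W_k-\mu_\alpha2^{k-1}\big)^+ .$$
Since $((y-a)^+)^2\le y^6/a^4$ for $y\ge0$ and $a>0$, we conclude that
$$\mathbb E\xi_\alpha(t)^2\le C\sigma^6\mu_\alpha^{-4}\sum_{k\in\mathbb Z}\min\{4^k,2^{-k}\}.\qquad ∎$$

**Theorem 6.** *Under the policy of Definition 4,*
$$\overline{\sum\nolimits_pe_p^2/w_p}\le C\,\Gamma^2,\qquad\text{where }\ \Gamma^2=M^2\eta^2+M^4/N .$$

*Proof.* We have $dz_\alpha=\sum_p\tilde\psi_\alpha(p)(dA_p-d\tilde P_p)-v_\alpha\,dt$. Consider the Lyapunov function
$$\mathscr V=\frac14\sum_\alpha z_\alpha^4,$$
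and note that $\langle g,\psi_\alpha\rangle=z_\alpha^3$.

The first-order terms in the drift of $\mathscr V$ are as follows. The arrivals contribute $\langle r-\Lambda w,g\rangle=-\mathscr D(g)$. The martingales $\tilde P_p$ contribute zero. By (13), the buffers contribute at most $\frac12\mathscr D(g)$.

For the higher-order terms, use
$$\tfrac14(z+y)^4-\tfrac14z^4-z^3y\le2z^2y^2+y^4 .$$
Arrivals and completions occur in cell $p$ at total rate at most $(2+H)N_p$. Each of them changes $z_\alpha$ by $\pm\tilde\psi_\alpha(p)$. By (12), the drift of $\mathscr V$ is thus at most
$$-\tfrac12\mathscr D(g)+C\sigma^2\|z\|^2+CN .$$

Now $\|z\|^2=\sum_\alpha|\langle g,\psi_\alpha\rangle|^{2/3}$. With $\zeta=\|z\|/\sqrt M$, inequality (4) therefore gives $\mathscr D(g)\ge cN\zeta^3/\eta$. So the drift is at most
$$N\big(-c\zeta^3/\eta+C\zeta^2+C\big)\le N\big(-\zeta^2+C\eta^2\big).$$
The process $z$ has moments of all orders on bounded time intervals, and $\mathscr V\ge0=\mathscr V(0)$. Taking expectations gives $\overline{\|z\|^2}\le CM\eta^2$.

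By Lemma 6 and the bound on the number of vectors in each level,
$$\mathbb E\|\xi(t)\|^2\le\frac C{\sigma^2}\sum_{2^l\le2M}M2^{-l}\cdot4^l\Big(\frac M{2^l}\Big)^{1/2}\le\frac{CM^2}{\sigma^2}=\frac{CM^3}N .$$
Finally, $\sum_pe_p^2/w_p\le AM\|e\|^2\le2AM(\|z\|^2+\|\xi\|^2)$. ∎

### 6.2. Proofs of the Main Results

Theorems 5 and 6 show that, for any scheme,
$$\overline Q\le(1+C_1/k)\,q(N-k)+C\Gamma^2/k,\qquad C_1\le k<B. \tag{15}$$
Put $k'=\lfloor B/2\rfloor$. If $k'\ge C_1$, taking $k=k'$ in (15) and using (1) gives
$$\overline Q\le C(N+\Gamma^2)/B. \tag{16}$$

Now suppose that $B/\sqrt N\to\beta$ and $\Gamma=o(\sqrt N)$. For $k\le k'$, the convexity of $q$ and (1) give
$$q(N-k)-q(N)\le(k/k')\,q(N-k')=O(k).$$
Take $k=\lceil\Gamma+N^{1/4}\rceil$ in (15). With (2), this gives
$$0\le\overline Q-q(N)=O(\Gamma+N^{1/4}). \tag{17}$$
By (2) and the central limit theorem, $\liminf q(N)/\sqrt N>0$. Hence $\overline Q/q(N)\to1$.

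*Proof of Theorem 1.* Apply (15) and (17) to the scheme of Theorem 4. ∎

*Proof of Theorem 3.* Suppose that $K\ell=O(\sqrt N)$. Then $m\to\infty$, so $\delta\ge8$ eventually. Theorem 4 for chains, and Examples 1 and 2 for the other two designs, give schemes with $\Gamma=O(K\ell)$. Now (16) gives $Q^*=O(\sqrt N)$, and (17) gives part (b).

Conversely, suppose that $Q^*=O(\sqrt N)$. Theorem 2 first gives $K=O(\sqrt N)$. Hence $K=O(m)$, and $L$ is of the same order as $\log K$. A second application of Theorem 2 gives $K\ell=O(\sqrt N)$. ∎

*Proof of Corollary 1.* The lower bound is Theorem 2. For the upper bound, put $\Gamma_0=\sqrt N+KL$, and choose $B=\min\{\Gamma_0,N/2\}$. Since $\Gamma_0\le CN$, we have $B\asymp\Gamma_0$.

If $m$ is below a suitable constant, route the jobs at random according to $x^0$. Applying (1) to each pool gives $\overline Q\le CKN/B\le CK$.

If $m$ is large and $K\le m$, the scheme of Theorem 4 has $\Gamma\le CKL$. Then (16) gives $\overline Q\le C\Gamma_0$.

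If $m$ is large and $K>m$, use Lemma 4 to cut a spanning tree of $\mathcal G$ into connected blocks of order $m$ nodes. Each block has order $m$ pools. When class $i$ and pool $j\sim i$ lie in different blocks, split off a stream of rate $\rho x^0_{ij}$ from class $i$ and dedicate it to pool $j$.

Each block is now a network with load $\rho$, order $m^2$ servers, size at most $Cm$, and safety staffing of order $mL$. By (16), its mean queue is at most $CmL$. Summing over the at most $CK/m$ blocks gives $\overline Q\le CKL$. ∎

## 7. Concluding Remarks

For a fixed graph, connectivity and a positive system-wide safety staffing are what matter. When the graph grows, a further term of order between $K$ and $K\log K$ enters the staffing rule. Any connected balanced design is within a logarithmic factor of the best one. Removing that factor requires cycles, since every tree loses at least $\sqrt{\log K}$.

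Several questions remain open. The results concern mean queue lengths and nonpreemptive service with a common service law. When the laws depend on both the class and the pool, the gains of Hmedi et al. (2020) can grow exponentially along a path, and we do not know the corresponding threshold. We have also not determined the limit of $Q^*/\sqrt N$ when $K\ell$ is of exact order $\sqrt N$. Finally, our policy uses global information, and it would be useful to know whether a local rule attains the same thresholds.

## References

Ajtai M, Komlós J, Tusnády G (1984) On optimal matchings. *Combinatorica* 4:259–264.

Alpert BK (1993) A class of bases in $L^2$ for the sparse representation of integral operators. *SIAM J. Math. Anal.* 24:246–262.

Atar R (2005) Scheduling control for queueing systems with many servers: Asymptotic optimality in heavy traffic. *Ann. Appl. Probab.* 15:2606–2650.

Bansal N, Feldheim O (2022) The power of two choices in graphical allocation. *Proc. STOC*; arXiv:2106.06051.

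Burkholder DL (1973) Distribution function inequalities for martingales. *Ann. Probab.* 1:19–42.

Gurvich I, Whitt W (2009) Queue-and-idleness-ratio controls in many-server service systems. *Math. Oper. Res.* 34:363–396.

Halfin S, Whitt W (1981) Heavy-traffic limits for queues with many exponential servers. *Oper. Res.* 29:567–588.

Hmedi H, Arapostathis A, Pang G (2020) On system-wide safety staffing of large-scale parallel server networks. arXiv:2009.01942.

Jordan WC, Graves SC (1995) Principles on the benefits of manufacturing process flexibility. *Management Sci.* 41:577–594.

Kanoria Y (2025) Dynamic spatial matching. *Ann. Appl. Probab.* 35; arXiv:2105.07329.

Kanoria Y (2026) Near-clairvoyant dynamic two-sided matching on the line. arXiv:2611.39087.

Li Y, Goldberg DA (2017) Simple and explicit bounds for multi-server queues with $1/(1-\rho)$ scaling. arXiv:1706.04628 (revised version).

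Mukherjee D, Borst SC, van Leeuwaarden JSH (2018) Asymptotically optimal load balancing topologies. *Proc. ACM Meas. Anal. Comput. Syst.* 2.

Okechukwu O (2026) Sharper bounds for graphical two-choice allocation. arXiv:2611.01369.

Reed J (2009) The $G/GI/N$ queue in the Halfin–Whitt regime. *Ann. Appl. Probab.* 19:2211–2269.

Rutten D, Mukherjee D (2023) Load balancing under strict compatibility constraints. *Math. Oper. Res.* 48.

Shi C, Wei Y, Zhong Y (2019) Process flexibility for multiperiod production systems. *Oper. Res.* 67:1300–1320.

Shor PW (1991) How to pack better than Best Fit: Tight bounds for average-case on-line bin packing. *Proc. FOCS*.

Stolyar AL, Tezcan T (2010) Control of systems with flexible multi-server pools: A shadow routing approach. *Queueing Syst.* 66:1–51.

Thorisson H (2000) *Coupling, Stationarity, and Regeneration*. Springer.

Tsitsiklis JN, Xu K (2017) Flexible queueing architectures. *Oper. Res.* 65:1398–1413.

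Varma SM, Maguluri ST (2021) Transportation polytope and its applications in parallel server systems. arXiv:2108.13167.

Wallace RB, Whitt W (2005) A staffing algorithm for call centers with skill-based routing. *Manufacturing Service Oper. Management* 7:276–294.

Weber RR (1980) On the marginal benefit of adding servers to $G/GI/m$ queues. *Management Sci.* 26:946–951.
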